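\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,linkcolor=magenta,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\mlambda}{\lambda_{\max}}

\begin{document}

\begin{center}
{\LARGE\bf Sequential Estimation of Convex Functionals\\[0.07in] without Martingales}

\vspace*{.15in}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short, self-contained proof of the main theorem of Manole and Ramdas, which turns fixed-time
Chernoff bounds for a convex functional of one or two empirical measures into bounds valid at all
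sample sizes at once. The proof rests on a single Markov-type inequality, obtained by rotating the
sample around a circle. One application of it handles one sample, and two applications handle two
samples. Filtrations, partially ordered martingales and Doob's $L^p$ inequality are not needed.
The argument also lowers the constant in the two-sample bound from $e$ to $2$, which answers
the question of whether $e$ is sharp.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Many measures of discrepancy between probability distributions are convex, among them integral
probability metrics, $\varphi$-divergences and optimal transport costs. A natural way to estimate such
a quantity is to evaluate it at empirical measures. If the estimate is monitored while the data
accumulate, its error has to be controlled at all sample sizes simultaneously.

Let $(X_t)_{t\ge1}$ and $(Y_s)_{s\ge1}$ be i.i.d.\ samples from $P$ and $Q$, independent of one another,
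with empirical measures
\[
P_t=\frac1t\sum_{i=1}^t\delta_{X_i},\qquad Q_s=\frac1s\sum_{i=1}^s\delta_{Y_i}.
\]
For a convex functional $\Psi$ and a level $\delta\in(0,1)$, the main theorem of
\citet[Section~3.1]{manole2023} provides explicit numbers $\gamma_{ts}$ such that
\[
\bbP\big(\forall t,s\ge1:\ \Psi(P,Q)>\Psi(P_t,Q_s)-\gamma_{ts}\big)\ge1-\delta/2 .
\]
A guarantee of this kind is called a \emph{lower confidence sequence}. The only distributional input is
a bound on the cumulant generating function of $\Psi(P_t,Q_s)$ at fixed $t$ and $s$, and the theorem
has a one-sample part of the same form. The original proof goes through the theory of reverse
submartingales with a partially ordered index set. Our purpose is to give an elementary one.

\textbf{Our Contributions.}
We prove both parts of the theorem (Theorem~\ref{thm:main} below) from first principles. Everything
follows from the inequality
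\begin{equation}
\label{eq:key}
\bbP\Big(\max_{n\le t\le T}F(P_t)\ge1\Big)\le\bbE\big[F(P_n)_+\big],\qquad F\text{ convex}.
\end{equation}
The point is that \eqref{eq:key} can be fed into itself. Its right-hand side is an integral of tail
probabilities. When $F$ is a maximum over the size of a second sample, each of these probabilities has
the form of the left-hand side. The passage from one sample to two, which accounts for most of the
machinery in the original proof, thereby reduces to computing the area of a triangle.

The shorter argument also gives more. The two-sample maximal inequality of \citet{manole2023} carries
a factor $e$, whose sharpness they leave open. We obtain the factor $2$, and we need $\Psi$ to be convex
only in each argument separately.

\textbf{Outline.}
Section~\ref{sec:background} describes the existing proof and the sources of the ideas we use.
Section~\ref{sec:main} proves \eqref{eq:key} and its two-sample version, and states the main theorem.
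Section~\ref{sec:summary} is a summary. The two remaining steps, a Chernoff bound and a union bound,
are written out in Appendix~\ref{app:proofs}. No proof relies on a cited result.

\textbf{Notation.}
We write $x_+=\max\{x,0\}$ and $x_+^2=(x_+)^2$. The indicator of an event $B$ is $I_B$, and
$\calP(\calX)$ is the set of Borel probability measures on the sample space $\calX\subseteq\bbR^d$.
Functionals take values in $\bbR\cup\{\infty\}$. As in \citet{manole2023}, a functional evaluated at
empirical measures is always assumed to be a measurable function of the observations. For
$\psi:[0,\mlambda)\to\bbR$, we set $\psi^*(u)=\sup_{0\le\lambda<\mlambda}\{\lambda u-\psi(\lambda)\}$.

\section{Background}
\label{sec:background}

\subsection{The proof via reverse submartingales}

The argument of \citet{manole2023} has the following steps.
\begin{enumerate}
\item[(a)] Convex functionals of empirical measures are shown to be reverse submartingales for the
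exchangeable filtration, or for the join of two such filtrations. This extends an observation of
\citet{pollard1981}.
\item[(b)] For one sample, the time-reversed Ville inequality is applied to the exponential of this
process.
\item[(c)] For two samples, the joined filtration has the conditional independence property of
\citet{cairoli1975}. This permits the use of a two-parameter maximal inequality of
\citet{christofides1990}.
\item[(d)] The remaining maximum is bounded by Doob's $L^p$ inequality \citep{doob1953}, at the cost of
a factor $(p/(p-1))^p$. Letting $p\to\infty$ produces the constant $e$.
\item[(e)] A union bound is taken over geometrically growing epochs.
\end{enumerate}
Related one-sample results of \citet{ramdas2023} and \citet{chugg2023} are also based on reverse
submartingales, and \citet{arnold2026} adapt the two-sample bound to tests of stochastic dominance.
The shortest earlier route known to us replaces step (c) by the classical device of
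\citet{cairoli1970}: a maximum over one index is a submartingale in the other. That route still
needs (a), (b) and (d), and it still gives the constant $e$. Below, one symmetry argument does the work
of (a) and (b), and reusing its conclusion removes both (c) and (d).

\subsection{Last crossings, positive parts and stitching}

Our ingredients have well-known antecedents. Splitting an event according to the last crossing time is
how the reversed Ville inequality is proved \citep{doob1940,lee1990}. Writing a statistic as an average
over subsamples and then using convexity goes back at least to \citet{hoeffding1963}. A leave-one-out
form of this idea underlies step (a), and a form with cyclic shifts appears, for instance, in
\citet{barczy2026}. Treating one index at a time is Cairoli's idea. The use of the functions
$x\mapsto(x-a)_+$ and their powers in place of exponentials is associated with Kemperman
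\citep[see][Chapter~25]{shorack1986}, \citet[Lemma~1]{panchenko2003}, \citet{bentkus2004} and
\citet{pinelis2006}. Step (e) is known as stitching \citep{darling1967,howard2021}, and we keep it as
it is in \citet{manole2023}. What we have not found in earlier work is the iteration in
Lemma~\ref{lem:key}(ii) and the resulting constant.

\section{Confidence sequences without martingales}
\label{sec:main}

\subsection{Maximal inequalities via rotation}

Call a functional on $\calP(\calX)\times\calP(\calX)$ \emph{separately convex} if it is convex in
either argument when the other is held fixed. Every convex functional is separately convex.

\begin{lemma}
\label{lem:key}
Let $1\le n\le T$ and $1\le m\le S$ be integers.
\begin{enumerate}
\item[(i)] (One-Sample) If $F$ is convex on $\calP(\calX)$, then
\[
\bbP\Big(\max_{n\le t\le T}F(P_t)\ge1\Big)\le\bbE\big[F(P_n)_+\big].
\]
\item[(ii)] (Two-Sample) If $G$ is separately convex on $\calP(\calX)\times\calP(\calX)$, then
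\[
\bbP\Big(\max_{n\le t\le T}\ \max_{m\le s\le S}G(P_t,Q_s)\ge2\Big)
\le\frac12\,\bbE\big[G(P_n,Q_m)_+^2\big].
\]
\end{enumerate}
\end{lemma}

\textbf{Proof of Lemma~\ref{lem:key}.}
(i) The event in question is the disjoint union of the events
\[
B_t=\big\{F(P_t)\ge1,\ \text{and } F(P_r)<1\text{ for all }t<r\le T\big\},\qquad n\le t\le T .
\]
Fix $t$, and place $X_1,\dots,X_t$ in order around a circle. Let $P_n^i$ be the empirical measure of
the arc of $n$ consecutive observations starting at $X_i$. Each observation lies in exactly $n$ of the
$t$ arcs, so $P_t=\frac1t\sum_{i=1}^tP_n^i$. Since $F$ is convex and $F(P_t)\ge1$ on $B_t$,
\[
\bbP(B_t)\le\frac1t\sum_{i=1}^t\bbE\big[F(P_n^i)_+\,I_{B_t}\big]=\bbE\big[F(P_n)_+\,I_{B_t}\big].
\]
For the equality, rotate the circle so that $X_i$ comes first. This preserves the law of
$(X_1,\dots,X_T)$ and replaces $P_n$ by $P_n^i$. It leaves $P_t,\dots,P_T$ unchanged, and hence also
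$I_{B_t}$. Summing over $t$ proves (i).

(ii) Let $Z_t=\max_{m\le s\le S}G(P_t,Q_s)$ and $W=G(P_n,Q_m)$. The samples are independent, so by
Tonelli's theorem we may apply (i) to either one while the other is held fixed. Thus
\begin{align*}
\bbP\Big(\max_{n\le t\le T}Z_t\ge2\Big)
&\le\bbE\big[(Z_n-1)_+\big]=\int_0^\infty\bbP(Z_n-x\ge1)\,dx\\
&\le\int_0^\infty\bbE\big[(W-x)_+\big]\,dx=\frac12\,\bbE\big[W_+^2\big].
\end{align*}
The first inequality is (i) for the sample $(X_t)$ and the functional
$\mu\mapsto\max_{m\le s\le S}G(\mu,Q_s)-1$, which is convex as a maximum of convex functionals.
The second is (i) for the sample $(Y_s)$ and the convex functional $\nu\mapsto G(P_n,\nu)-x$.
\qed

\subsection{Lower confidence sequences via stitching}

Let $\Phi$ be convex on $\calP(\calX)$ and let $\Psi$ be separately convex on
$\calP(\calX)\times\calP(\calX)$. The targets $\Phi(P)$ and $\Psi(P,Q)$ are finite, and the estimation
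errors are
\[
N_t=\Phi(P_t)-\Phi(P),\qquad M_{ts}=\Psi(P_t,Q_s)-\Psi(P,Q).
\]
We suppose that functions $\psi_t,\psi_{ts}:[0,\mlambda)\to\bbR$ are given, such that
\begin{equation}
\label{eq:cgf}
\bbE\big[e^{\lambda N_t}\big]\le e^{\psi_t(\lambda)},\qquad
\bbE\big[e^{\lambda M_{ts}}\big]\le e^{\psi_{ts}(\lambda)},\qquad
t,s\ge1,\quad\lambda\in[0,\mlambda).
\end{equation}
Lemma~\ref{lem:key} and the inequality $1+y\le e^y$ then yield Chernoff bounds over whole ranges of
sample sizes.

\begin{proposition}
\label{prop:chernoff}
Assume \eqref{eq:cgf}. Let $u\in\bbR$, and let $1\le n\le T$ and $1\le m\le S$ be integers.
\begin{enumerate}
\item[(i)] (One-Sample)
$\displaystyle\bbP\Big(\max_{n\le t\le T}N_t\ge u\Big)\le\exp\{-\psi_n^*(u)\}$.
\item[(ii)] (Two-Sample)
$\displaystyle\bbP\Big(\max_{n\le t\le T}\ \max_{m\le s\le S}M_{ts}\ge u\Big)\le2\exp\{-\psi_{nm}^*(u)\}$.
\end{enumerate}
\end{proposition}

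To divide the error probability among dyadic epochs, fix functions $\ell,g:[0,\infty)\to[1,\infty)$
with
\begin{equation}
\label{eq:stitching}
\sum_{j=1}^\infty\frac1{\ell(j)}\le1,\qquad\sum_{j,k=1}^\infty\frac2{g(j+k)}\le1 .
\end{equation}
\citet{manole2023} impose the second condition with $e$ in place of $2$. All of their choices of
$\ell$ and $g$ therefore satisfy \eqref{eq:stitching}, and the following statement contains their main
theorem.

\begin{theorem}
\label{thm:main}
Assume \eqref{eq:cgf} and \eqref{eq:stitching}. Let $\delta\in(0,1)$, and write
$\bar t=\lceil t/2\rceil$ and $\bar s=\lceil s/2\rceil$.
\begin{enumerate}
\item[(i)] (One-Sample) If each $\psi_t^*$ is invertible, and
\[
\gamma_t=(\psi_{\bar t}^*)^{-1}\Big(\log\ell(\log_2t)+\log(2/\delta)\Big)
\]
is nonincreasing in $t$, then
\[
\bbP\big\{\exists t\ge1:\ \Phi(P_t)\ge\Phi(P)+\gamma_t\big\}\le\delta/2 .
\]
\item[(ii)] (Two-Sample) If each $\psi_{ts}^*$ is invertible, and
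\[
\gamma_{ts}=(\psi_{\bar t\bar s}^*)^{-1}\Big(\log g(\log_2t+\log_2s)+\log(2/\delta)\Big)
\]
is nonincreasing in $t$ and in $s$, then
\[
\bbP\big\{\exists t,s\ge1:\ \Psi(P_t,Q_s)\ge\Psi(P,Q)+\gamma_{ts}\big\}\le\delta/2 .
\]
\end{enumerate}
\end{theorem}

Proposition~\ref{prop:chernoff} and Theorem~\ref{thm:main} are proved in Appendix~\ref{app:proofs}.

\textbf{Remark.}
The bounds in Proposition~\ref{prop:chernoff} do not depend on $T$ or $S$. Letting $T,S\to\infty$ gives
\[
\bbP\big(\exists t\ge n,\ s\ge m:\ M_{ts}\ge u\big)\le2\exp\{-\psi_{nm}^*(u)\},
\]
and likewise for one sample. \citet{manole2023} prove this inequality with the constant $e$, which is
therefore not sharp. We do not claim that $2$ is optimal. These infinite-horizon bounds are also the
only maximal inequalities used in their Appendix~C.1 to treat epochs of other lengths.

\section{Summary}
\label{sec:summary}

Time-uniform bounds for a convex functional follow from one symmetry: rotating the first $t$
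observations changes no empirical measure from time $t$ onward. When the resulting maximal inequality
is stated with a positive part on its right-hand side, it can be applied to one sample after the other,
and exponentials are needed only at the very end. This order of operations removes the need for
two-parameter martingales and strong-type maximal inequalities, and it improves the constant.

\appendix

\section{Proofs from Section~\ref{sec:main}}
\label{app:proofs}

\textbf{Proof of Proposition~\ref{prop:chernoff}.}
For $0<\lambda<\mlambda$, apply Lemma~\ref{lem:key} to
\[
F=1+\lambda\big(\Phi-\Phi(P)-u\big),\qquad G=2+\lambda\big(\Psi-\Psi(P,Q)-u\big).
\]
The events of the lemma are then those of the proposition. Since $(1+y)_+\le e^y$, we also have
$\frac12(2+y)_+^2=2(1+y/2)_+^2\le2e^y$. By \eqref{eq:cgf}, the two probabilities are thus at most
\[
\bbE\big[e^{\lambda(N_n-u)}\big]\le e^{\psi_n(\lambda)-\lambda u}
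\qquad\text{and}\qquad
2\,\bbE\big[e^{\lambda(M_{nm}-u)}\big]\le2e^{\psi_{nm}(\lambda)-\lambda u},
\]
respectively. These bounds hold trivially at $\lambda=0$, where they are at least $1$. Take the infimum
over $\lambda\in[0,\mlambda)$.
\qed

\medskip
\textbf{Proof of Theorem~\ref{thm:main}.}
The epochs $E_j=\{2^{j-1},\dots,2^j\}$, $j\ge1$, cover the positive integers.

(i) Let $u_j=\gamma_{2^j}$. By monotonicity, $\gamma_t\ge u_j$ on $E_j$, and by definition,
$\psi^*_{2^{j-1}}(u_j)=\log(2\ell(j)/\delta)$. Proposition~\ref{prop:chernoff}(i) and
\eqref{eq:stitching} give
\[
\bbP(\exists t\ge1:N_t\ge\gamma_t)
\le\sum_{j=1}^\infty\bbP\Big(\max_{t\in E_j}N_t\ge u_j\Big)
\le\frac\delta2\sum_{j=1}^\infty\frac1{\ell(j)}\le\frac\delta2 .
\]

(ii) Let $u_{jk}=\gamma_{2^j,2^k}$. In the same way, $\gamma_{ts}\ge u_{jk}$ on $E_j\times E_k$, and
$\psi^*_{2^{j-1},2^{k-1}}(u_{jk})=\log(2g(j+k)/\delta)$. Proposition~\ref{prop:chernoff}(ii) and
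\eqref{eq:stitching} give
\[
\bbP(\exists t,s\ge1:M_{ts}\ge\gamma_{ts})
\le\sum_{j,k=1}^\infty\bbP\Big(\max_{t\in E_j}\ \max_{s\in E_k}M_{ts}\ge u_{jk}\Big)
\le\frac\delta2\sum_{j,k=1}^\infty\frac2{g(j+k)}\le\frac\delta2 ,
\]
which completes the proof.
\qed

\end{document}
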